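\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\be}{\mathfrak b}
\newcommand{\n}{\mathfrak n}
\newcommand{\el}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\ce}{\mathfrak c}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\co}{\mathcal O}
\newcommand{\GR}[2]{\mathbf{#1}_{#2}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mld}{mld}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Takiff algebras over Artinian rings and simple curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
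\subjclass[2020]{14L30, 17B20, 14E18, 14H20}
\maketitle
\tableofcontents

\section*{Introduction}

\noindent
We work over an algebraically closed field $\kk$ of characteristic zero. The letter $A$ denotes a finite-dimensional commutative local $\kk$-algebra with maximal ideal $\m$. If $V$ is a module over a connected linear algebraic group $Q$, then $V\otimes A$ is a module over the group $Q(A)$, whose Lie algebra is $\q\otimes A$. We ask for which $A$ the algebra $\kk[V\otimes A]$ is a free module over its invariants. For the adjoint representations of reductive groups, we obtain a complete answer.

If $A=\kk[t]/(t^2)$, then $V\otimes A$ is the \emph{Takiffisation} of $V$. Panyushev \cite{P} studied it under the following conditions:
\begin{itemize}
\item[(1)] $\kk[V]^Q$ is a polynomial algebra, with basic invariants $f_1,\dots,f_r$;
\item[(2)] the maximal dimension of a $Q$-orbit in $V$ is $\dim V-r$;
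\item[(3)] the morphism $\pi=(f_1,\dots,f_r)$ is smooth outside a subset of codimension $\ge2$;
\item[(4)] the null-cone $\N=\pi^{-1}(0)$ contains only finitely many orbits;
\item[(5)] $\N$ is irreducible and its singularities are rational.
\end{itemize}
A module over a reductive group that satisfies all five is called \emph{extremely good}. By \cite[Theorems 0.2 and 0.3]{P}, conditions (1)--(3) pass to the Takiffisation. If $V$ is extremely good, then the Takiffisation also has an irreducible null-cone, and its coordinate ring is free over the invariants.

The first of these assertions places no restriction on $A$. Evaluating the $f_i$ on $V\otimes A$, we get a morphism $\pi_A\colon V\otimes A\to A^r$.

\begin{thm}\label{thm:inv}
Suppose $(Q:V)$ satisfies {\rm(1)--(3)}. For every $A$, the algebra $\kk[V\otimes A]^{Q(A)}$ is freely generated by the $r\dim A$ components of $\pi_A$, and $(Q(A):V\otimes A)$ satisfies {\rm(1)--(3)}.
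\end{thm}

This is proved by the method of \cite{P}; for truncated polynomial rings, see \cite{MS,PY}. Freeness is a more delicate matter. Let us call $A$ \emph{admissible} for $V$ if $\kk[V\otimes A]$ is a free $\kk[V\otimes A]^{Q(A)}$-module. Equivalently, $\pi_A$ is equidimensional, or the null-cone $\N(A)=\pi_A^{-1}(0)$ has codimension $r\dim A$. For the adjoint representation of a simple Lie algebra $\g$, the following is known.
\begin{itemize}
\item The algebra $\kk[t]/(t^m)$ is admissible. This is due to Kostant \cite{Ko} for $m=1$, to Geoffriau \cite{Ge} for $m=2$, and to Eisenbud and Frenkel \cite[Appendix]{M1} in general. The last proof rests on Musta\c t\u a's theorem on jet schemes, which applies to any extremely good module.
\item The algebra $\kk[t_1,\dots,t_s]/(t_1,\dots,t_s)^2$ is admissible if and only if $s\le2$. This is proved case by case in \cite[\S\,10]{P}.
\item Panyushev and Yakimova \cite{PY} showed that $\kk[x,y,z]/(x^2,y^2,z^2)$ is not admissible, and conjectured that $\kk[x,y]/(x^2,y^2)$ is.
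\end{itemize}

Recall that the simple plane curve singularities $\kk[[x,y]]/(F)$ are labelled by the simply-laced Dynkin diagrams $\Gamma$. Type $\GR A{n-1}$ is given by $F=y^2+x^n$, so that $\GR A1$ is the node and $\GR A2$ is the cusp. Write $h(\Gamma)$ for the Coxeter number of $\Gamma$, and set
\[
T_n=\kk[x,y]/(y^2,\ x^{\lceil n/2\rceil}y,\ x^n).
\]
Our main result is

\begin{thm}\label{thm:main}
Let $\g$ be a simple Lie algebra with Coxeter number $h$. The following conditions on $A$ are equivalent:
\begin{itemize}
\item[\sf(a)] $\kk[\g\otimes A]$ is a free $\kk[\g\otimes A]^{G(A)}$-module;
\item[\sf(b)] $A$ is a quotient of a simple plane curve singularity whose type $\Gamma$ satisfies
\[
\frac1h+\frac1{h(\Gamma)}>\frac12\,;
\]
\item[\sf(c)] $\dim\m/\m^2\le2$, and $A$ has none of the forbidden quotients listed below.
\end{itemize}
Furthermore, $\N(A)$ is irreducible if and only if $A\simeq\kk[t]/(t^m)$ for some $m$.
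\end{thm}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|l}
$\g$&$h$&types $\Gamma$ in {\sf(b)}&forbidden quotients in {\sf(c)}\\ \hline
$\GR A1$&$2$&all&$\kk[x,y]/(x,y)^4,\ \ \kk[x,y]/(y,x^2)^3$\\
$\GR A2$&$3$&$\GR A1,\GR A2,\GR A3,\GR A4$&$\kk[x,y]/(x,y)^3,\ \ T_6$\\
$\GR A3,\GR B2,\GR A4$&$4,4,5$&$\GR A1,\GR A2$&$\kk[x,y]/(x,y)^3,\ \ T_4$\\
all others&$\ge6$&$\GR A1$&$T_3$
\end{tabular}
\end{center}
\medskip

Null-cones are multiplicative in both $\g$ and $A$. Hence the theorem settles the question for all reductive Lie algebras and all finite-dimensional commutative algebras. For the truncated multi-current algebras of \cite{MS,PY}, it takes the following form.

\begin{cor}\label{cor:multi}
Let $A=\kk[t_1,\dots,t_s]/(t_1^{p_1},\dots,t_s^{p_s})$, where $s\ge2$ and all $p_i\ge2$. Then $A$ is admissible for $\g$ if and only if
\[
s=2\quad\text{and}\quad\frac1{p_1}+\frac1{p_2}+\frac1h>1 .
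\]
In particular, the conjecture of Panyushev and Yakimova is true.
\end{cor}

Let us say that $A$ is \emph{nodal} if it is a quotient of $\kk[[x,y]]/(xy)$. Examples are $\kk[t]/(t^m)$, $\kk[x,y]/(x,y)^2$, and $\kk[x,y]/(x^2,y^2)$. By Theorem~\ref{thm:main}, only nodal algebras can be admissible for all extremely good modules. For these algebras, we have a criterion in terms of minimal log discrepancies.

\begin{thm}\label{thm:nodal}
Let $V$ be an extremely good module.
\begin{itemize}
\item[\sf(i)] All nodal algebras are admissible for $V$ if and only if $\mld(\overline\co;\N)\ge\frac12\codim_\N\co$ for every non-dense orbit $\co\subset\N$.
\item[\sf(ii)] This is the case for the adjoint modules and for all other extremely good modules listed in \cite[\S\,10]{P}.
\end{itemize}
\end{thm}

Thus, for the modules in (ii), the freeness assertion of \cite[Theorem 0.3]{P} extends to all nodal algebras. In particular, it survives a second Takiffisation. We do not know whether the inequality in (i) follows from (1)--(5) alone.

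The main step towards Theorem~\ref{thm:main} is Theorem~\ref{thm:flag}. Let $R$ be a plane curve singularity with normalisation $\tilde R$ and conductor $\ce$, and let $\B$ be the flag variety of $G$. We prove that if $G(R/\ce)$ has finitely many orbits in $\B(\tilde R/\ce)$, then all finite-dimensional quotients of $R$ are admissible. Moreover, these orbits count the irreducible components of the null-cone for high truncations of $R$. The finiteness comes from the Bruhat decomposition for the node, from Kashin's theorem for the cusp, and from the Greuel--Kn\"orrer theorem for $\mathfrak{sl}_2$. Since the argument for the node is uniform, it also gives the case-free proof of the inequality
\begin{equation}\label{eq:pan}
\dim\mathfrak z_\g(e)+2\rk(d\pi)_e\ge3\rk\g\qquad(e\in\N)
\end{equation}
that is asked for in \cite[\S\,10, Problem $2^o$]{P}. The forbidden quotients are detected on transversal slices.

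\section{Preliminaries}\label{sec:prelim}

\noindent
For a scheme $X$ of finite type, $X(A)$ denotes the scheme of morphisms $\operatorname{Spec}A\to X$, see \cite[\S\,2]{M2}. We write $\bar\gamma\in X$ for the image of $\gamma\in X(A)$, and set $X(A\times A')=X(A)\times X(A')$. A smooth morphism $X\to X'$ induces a smooth morphism $X(A)\to X'(A)$. If $X$ is a smooth variety and $A\to A'$ is onto, then $X(A)\to X(A')$ is a locally trivial fibration whose fibre is an affine space of dimension $(\dim A-\dim A')\dim X$. We abbreviate
\[
X_m=X\bigl(\kk[t]/(t^m)\bigr).
\]
Results quoted over $\mathbb C$ are carried over to $\kk$ by the Lefschetz principle.

It is convenient to define admissibility without a group. Let $V$ be a positively graded vector space, and let $\pi=(f_1,\dots,f_r)\colon V\to\kk^r$ be given by weighted homogeneous polynomials of positive degrees. Let $\N$ be the scheme $\pi^{-1}(0)$, and put
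\[
d=\dim V-r .
\]
Each irreducible component of $\N(A)=\pi_A^{-1}(0)$ is a cone of dimension at least $d\dim A$. We call $A$ \emph{admissible} for $\pi$ if $\dim\N(A)=d\dim A$. This means that the components of $\pi_A$ form a regular sequence. As they are homogeneous, it also means that $\pi_A$ is flat, or that $\kk[V\otimes A]$ is free over $\kk[A^r]$. In the setting of Theorem~\ref{thm:inv}, the two definitions therefore agree.

For a non-empty closed cone $W\subset\N$, set
\[
\Delta_W(A)=\dim\{\gamma\in\N(A)\mid\bar\gamma\in W\}-d\dim A .
\]

\begin{lem}\label{lem:quot}\leavevmode
\begin{itemize}
\item[\sf(i)] If $A'=A/I$, then $\Delta_W(A')\le\Delta_W(A)$. In particular, quotients of admissible algebras are admissible.
\item[\sf(ii)] If $U\subset V$ is a graded subspace and $A$ is admissible for $\pi|_U$, then $A$ is admissible for $\pi$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $P'$ be an irreducible component of $\{\gamma\in\N(A')\mid\bar\gamma\in W\}$. Its preimage $P$ in $V\otimes A$ is an irreducible cone of dimension $\dim P'+\dim V\dim I$, and $\pi_A(P)\subset I^r$. The zero fibre of $\pi_A|_P$ is non-empty, so its dimension is at least $\dim P'+d\dim I$.

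(ii) Every component of $\N(A)$ contains $0$. Hence its codimension in $V\otimes A$ is at least the codimension of $\N(A)\cap(U\otimes A)$ in $U\otimes A$.
\end{proof}

For the minimal log discrepancy $\mld(W;X,qZ)$ of a pair along a closed subset $W$, we refer to \cite[\S\,3]{EM}. We need inversion of adjunction for complete intersections \cite[Corollary 3.2]{EM} and the description of log discrepancies on a smooth variety via arcs \cite{EMY}, \cite[Theorem 3.1]{EM}. Together they give the following statement.

\begin{thm}[Ein--Musta\c t\u a--Yasuda, Ein--Musta\c t\u a]\label{thm:EM}
Suppose $\N$ is a normal variety of dimension $d$. Let $Z\subset\N$ be a proper closed subscheme with support $W$, and let $q,\tau\ge0$. Then $\mld(W;\N,qZ)\ge\tau$ if and only if
\[
\dim\{\gamma\in\N_m\mid\ord_\gamma Z\ge j\}\le dm-qj-\tau\qquad\text{for all }\ m\ge j\ge1 .
\]
\end{thm}

If $\N$ has rational singularities, then every $\N_m$ is irreducible of dimension $dm$ \cite{M1}.

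\section{Polynomial invariants}\label{sec:inv}

\noindent
We follow \cite[\S\S\,7, 11]{P} and use Igusa's lemma \cite[Lemma 6.1]{P}. Let a group $U$ act on an irreducible affine variety $X$, and let $\psi\colon X\to X'$ be an invariant morphism to a normal affine variety. Suppose that $\psi(X)$ contains the complement of a closed subset of codimension $\ge2$, and that a general fibre of $\psi$ is an orbit. The lemma asserts that $\kk[X]^U=\psi^*\kk[X']$.

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
We have $Q(A)=Q\ltimes U$, where $U=\exp(\q\otimes\m)$. The morphism $\pi_A$ is $Q(A)$-invariant, so
\[
\psi\colon V\otimes A\to V\times\m^{\oplus r},\qquad\psi(\gamma)=\bigl(\bar\gamma,\ \pi_A(\gamma)-\pi(\bar\gamma)\bigr),
\]
is $U$-invariant. Let $\Omega\subset V$ be the locus where $\pi$ is smooth. The infinitesimal lifting property shows that the image of $\psi$ contains $\Omega\times\m^{\oplus r}$.

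By (2), a general $v\in\Omega$ satisfies $\ker(d\pi)_v=\q{\cdot}v$. Suppose that $\psi(\gamma)=\psi(\gamma')$, $\bar\gamma=v$, and $\gamma\equiv\gamma'\pmod{\m^i}$ with $i\ge1$. By Taylor's formula, $(d\pi)_v(\gamma'-\gamma)\equiv0\pmod{\m^{i+1}}$. Hence $\gamma'-\gamma\equiv\xi{\cdot}v$ for some $\xi\in\q\otimes\m^i$, and then $\exp(\xi){\cdot}\gamma\equiv\gamma'\pmod{\m^{i+1}}$. By induction on $i$, we get $\gamma'\in U{\cdot}\gamma$.

Igusa's lemma now yields $\kk[V\otimes A]^U=\kk[V]\otimes\kk[\m^{\oplus r}]$. Since $Q$ acts trivially on the second factor,
\[
\kk[V\otimes A]^{Q(A)}=\kk[V]^Q\otimes\kk[\m^{\oplus r}]=\kk[A^r].
\]
For $v$ as above, the tangent space to $Q(A){\cdot}v$ is $(\q{\cdot}v)\otimes A$, which gives (2). Finally, $\pi_A$ is smooth on $\Omega(A)$, which gives (3).
\end{proof}

\section{Null-cones over curve singularities and orbits in flag varieties}\label{sec:flag}

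\noindent
In Sections~\ref{sec:flag}--\ref{sec:class}, $V=\g$ is a simple Lie algebra of rank $r$ and $G$ is its adjoint group. Fix a Borel subgroup $B$ with Lie algebra $\be$, and put $\n=[\be,\be]$ and $\B=G/B$. The nilpotent cone $\N$ is a normal complete intersection of dimension $d=2\dim\B$, and it has rational singularities. The Springer resolution
\[
\mu\colon Y=G\times_B\n\to\N
\]
is crepant and is an isomorphism over the smooth locus of $\N$.

Let $Z\subset\N$ be the Jacobian subscheme, whose ideal $J$ is generated by the $r\times r$ minors of $d\pi$. As $\N$ is a complete intersection, the image of $\Omega^d_\N\to\omega_\N$ is $J\omega_\N$. Since $\mu^*\omega_\N=\omega_Y$, the Jacobian ideal of the morphism $\mu$ equals $J\co_Y$. For $j<m$, let $\N_m^j\subset\N_m$ and $Y_m^j\subset Y_m$ be the sets of jets having order exactly $j$ along $J$.

\begin{lem}\label{lem:tail}
There is an $\varepsilon>0$ such that $\dim\{\gamma\in\N_m\mid\ord_\gamma J\ge j\}\le dm-\varepsilon j$ for all $m\ge j\ge1$.
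\end{lem}

\begin{proof}
The singularities of $\N$ are canonical, so the pair $(\N,\varepsilon Z)$ is log canonical for small $\varepsilon>0$. Apply Theorem~\ref{thm:EM} with $\tau=0$.
\end{proof}

\begin{lem}\label{lem:lift}
Fix $j\ge0$. If $m$ is large enough, then the natural maps $\N_m^j\to\N_{m-j}$ and $Y_m^j\to\N_{m-j}$ have the same image, and all their non-empty fibres are irreducible of dimension $(d+1)j$.
\end{lem}

\begin{proof}
Let $m>2j$ and $\gamma\in\N_m^j$. By Hensel's lemma, there is an arc of $\N$ congruent to $\gamma$ modulo $t^{m-j}$. This arc has order $j$ along $J$, so its generic point lies in the smooth locus. As $\mu$ is proper, the arc lifts to $Y$. Thus the first image lies in the second. The opposite inclusion holds because $\mu(Y_m^j)\subset\N_m^j$.

The fibre of the first map through $\gamma$ consists of the jets $\gamma+t^{m-j}u$, where $u\in\g\otimes\kk[t]/(t^j)$ and $(d\pi)_\gamma(u)\equiv0\pmod{t^j}$. The matrix $(d\pi)_\gamma$ has size $r\times(d+r)$, and its elementary divisors $t^{a_1},\dots,t^{a_r}$ satisfy $\sum a_i=j$. Hence the solutions $u$ form a vector space of dimension $dj+j$.

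The second map is the composition $Y_m^j\to Y_{m-j}^j\to\N_{m-j}$. The first arrow is a locally trivial fibration with fibre $\mathbb A^{dj}$. The Jacobian ideals of $\mu$ and of $\N$ both have order $j$ on $Y^j_{m-j}$. By the lemma of Denef and Loeser \cite[Lemma 3.4]{DL}, for large $m$ the second arrow is then a piecewise trivial fibration over its image, with fibre $\mathbb A^j$.
\end{proof}

Let $R=\kk[[x,y]]/(F)$ be reduced and singular, with $s$ branches. Its normalisation is $\tilde R=\kk[[t]]^s$. The conductor $\ce$ is the largest ideal of $\tilde R$ contained in $R$. Put
\[
D=R/\ce\ \subset\ E=\tilde R/\ce,\qquad\delta=\dim\tilde R/R .
\]
Since $R$ is Gorenstein, $\dim D=\delta$ and $\dim E=2\delta$. If $t^m\tilde R\subset\ce$, we set $R_m=R/t^m\tilde R$; this is an algebra of dimension $sm-\delta$. Every ideal $I\subset R$ of finite codimension contains the ideal $\ce I$ of $\tilde R$. Hence $R/I$ is a quotient of $R_m$ for all large $m$.

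The next lemma concerns the closed subset
\[
\Lambda=\{\eta\in Y(E)\mid\mu(\eta)\in\g\otimes D\}.
\]
If $R$ is the node, then $\Lambda$ is the Steinberg variety $Y\times_\N Y$.

\begin{lem}\label{lem:conormal}
If $G(D)$ has exactly $\nu<\infty$ orbits in $\B(E)$, then $\Lambda$ has $\nu$ irreducible components, each of codimension $d\delta$ in $Y(E)$.
\end{lem}

\begin{proof}
The algebra $E$ is a product of truncated polynomial rings, so it has finitely many minimal ideals. By the maximality of $\ce$, none of them lies in $D$. We can therefore choose a linear form $\lambda$ on $E$ that vanishes on $D$ but on no nonzero ideal of $E$. Composing the Killing form with $\lambda$, we get a non-degenerate $G(E)$-invariant $\kk$-bilinear form on $\g\otimes E$. For this form,
\[
(\n\otimes E)^\perp=\be\otimes E,\qquad(\g\otimes D)^\perp=\g\otimes D .
\]
The second equality holds because $D$ is a subring of half the dimension, contained in $\ker\lambda$.

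The group $G(E)$ is transitive on $\B(E)$. The fibre of $\Lambda\to\B(E)$ over the point $\beta=gB(E)$ is the vector space $g(\n\otimes E)\cap(\g\otimes D)$. Its orthogonal complement is $g(\be\otimes E)+\g\otimes D$. Hence its dimension equals the codimension of $G(D){\cdot}\beta$ in $\B(E)$. Thus the part of $\Lambda$ over each orbit is a vector bundle whose total space has dimension $\dim\B(E)=d\delta$. It is irreducible, because $G(D)$ is connected. Finally, $\dim Y(E)=2d\delta$.
\end{proof}

\begin{thm}\label{thm:flag}
Suppose $G(D)$ has exactly $\nu<\infty$ orbits in $\B(E)$. Then
\begin{itemize}
\item[\sf(i)] every finite-dimensional quotient of $R$ is admissible for $\g$;
\item[\sf(ii)] for all large $m$, the null-cone $\N(R_m)$ has $\nu$ irreducible components.
\end{itemize}
\end{thm}

\begin{proof}
Put $n=d\dim R_m=dsm-d\delta$. We compare the two sets
\begin{align*}
P&=\{\gamma\in(\N_m)^s\mid(\gamma\bmod\ce)\in\g\otimes D\}=\N(R_m),\\
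L&=\{\eta\in(Y_m)^s\mid(\mu(\eta)\bmod\ce)\in\g\otimes D\}.
\end{align*}
All components of $P$ have dimension at least $n$. The set $L$ is the preimage of $\Lambda$ under the affine space fibration $(Y_m)^s\to Y(E)$. By Lemma~\ref{lem:conormal}, it has $\nu$ components, all of dimension $n$.

Pick a point in each component of $\Lambda$. As $Y$ is smooth, this point extends to an $s$-tuple of arcs of $Y$ having finite order along $J$. Fix an integer $j_0>d\delta/\varepsilon$ that exceeds all these orders. Note that $j_0$ does not depend on $m$. Now let $m$ be so large that $t^{m-j_0}\tilde R\subset\ce$ and that Lemma~\ref{lem:lift} applies for all $j<j_0$.

Let $P^\circ\subset P$ and $L^\circ\subset L$ be the open subsets where all $s$ jets have order $<j_0$ along $J$. By the choice of $j_0$, every component of $L$ meets $L^\circ$. By Lemma~\ref{lem:tail} and the equality $\dim\N_m=dm$,
\[
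\dim(P\setminus P^\circ)\le dsm-\varepsilon j_0<n .
\]
Hence every component of $P$ meets $P^\circ$.

Partition $P^\circ$ and $L^\circ$ into finitely many locally closed pieces $P^{\mathbf j}$ and $L^{\mathbf j}$, according to the vector $\mathbf j=(j_1,\dots,j_s)$ of orders along $J$. The conditions defining $P$ and $L$ depend only on the image of a point in $\prod_i\N_{m-j_i}$. By Lemma~\ref{lem:lift}, $P^{\mathbf j}$ and $L^{\mathbf j}$ therefore map onto the same constructible subset of this product, and the fibres of both maps are irreducible of dimension $(d+1)\sum j_i$. It follows that $P^{\mathbf j}$ and $L^{\mathbf j}$ have the same dimension and the same number of components of that dimension.

Summing over $\mathbf j$, we find that $\dim P=n$ and that $P$ has $\nu$ components. This proves (ii) and shows that $R_m$ is admissible. Part (i) now follows from Lemma~\ref{lem:quot}(i).
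\end{proof}

\section{Finiteness of the number of orbits}\label{sec:finite}

\noindent
Here we verify the hypothesis of Theorem~\ref{thm:flag} for the pairs occurring in Theorem~\ref{thm:main}(b).

\begin{prop}\label{prop:finite}
Let $R$ be a simple singularity of type $\Gamma$, where $1/h+1/h(\Gamma)>1/2$. Then $G(D)$ has finitely many orbits in $\B(E)$.
\end{prop}

\begin{proof}
The solutions of the inequality are covered by four cases.

\smallskip
1) \emph{$\Gamma=\GR A1$ and $\g$ is arbitrary.} Here $D=\kk$ and $E=\kk\times\kk$. The $G$-orbits in $\B\times\B$ are indexed by the Weyl group.

\smallskip
2) \emph{$\Gamma=\GR A2$ and $\g$ is of type $\GR A1,\GR A2,\GR A3,\GR A4$, or $\GR B2$.} Here $R=\kk[[t^2,t^3]]$, $D=\kk$, and $\B(E)$ is the tangent bundle $G\times_B(\g/\be)$. By Kashin's theorem \cite{Ka}, these five types are exactly those in which $B$ has finitely many orbits in $\n$. Having finitely many orbits is a property shared by a module and its dual \cite{Py}, and $\g/\be\simeq\n^*$.

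\smallskip
3) \emph{$\g=\mathfrak{sl}_2$ and $\Gamma$ is arbitrary.} A point of $\B(E)=\mathbb P^1(E)$ is represented by a pair $(a,b)$ generating the unit ideal of $\tilde R$. The $R$-module $M=Ra+Rb$ is torsion-free of rank one on each branch. By \cite{GK}, $R$ has finitely many indecomposable finitely generated torsion-free modules up to isomorphism. So the modules $M$ fall into finitely many isomorphism classes.

Suppose that $(a,b)$ and $(a',b')$ give isomorphic modules $M$ and $M'$. An isomorphism is multiplication by a unit $u$ of the total ring of fractions, and $u\in\tilde R^\times$ because $M\tilde R=M'\tilde R=\tilde R$. Then $(ua,ub)$ and $(a',b')$ define two surjections $R^2\to M'$. As $R$ is local, they differ by an element of $GL_2(R)$. Hence the two points lie in one $G(D)$-orbit.

\smallskip
4) \emph{$\g=\mathfrak{sl}_3$ and $\Gamma=\GR A3$ or $\GR A4$.} Write the curve as $y^2=x^4$ or $y^2=x^5$, and put $\tau=y/x^2$. Then $\tilde R=\kk[[x]]\oplus\kk[[x]]\tau$ and $\ce=x^2\tilde R$. Thus
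\[
D=\kk[x]/(x^2),\qquad E=D\oplus D\tau,\qquad\tau^2\in D .
\]
A point of $\B(E)$ is given by a unimodular column $v$ and a unimodular row $\phi$ of length $3$ over $E$, each defined up to $E^\times$, such that $\phi v=0$. Write $v=v_0+\tau v_1$ and $\phi=\phi_0+\tau\phi_1$, where $v_i$ and $\phi_i$ have entries in $D$.

Suppose first that $v_0,v_1$ are linearly independent modulo $x$. Using $GL_3(D)$, we may assume that $v=(1,\tau,0)^{\mathsf T}$. Then $\phi=(-\tau a,a,b)$ with $(a:b)\in\mathbb P^1(E)$. For a unit $u=u_0+u_1\tau$ of $E$, put $u^*=u_0-u_1\tau$ and
\[
g_u=\begin{pmatrix}u_0&u_1&0\\u_1\tau^2&u_0&0\\0&0&1\end{pmatrix}\in GL_3(D).
\]
We have $g_uv=uv$ and $\phi g_u=(-\tau u^*a,u^*a,b)$. So $a$ can be multiplied by an arbitrary unit without changing $b$. This action of $E^\times$ on $\mathbb P^1(E)$ has finitely many orbits: over each truncated polynomial factor of $E$, they are represented by the points $(t^i:1)$ and $(1:t^i)$. The case in which $\phi_0,\phi_1$ are linearly independent modulo $x$ is dual.

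In the remaining case, both $v$ and $\phi$ are proportional modulo $x$ to vectors with entries in $\kk$. Using $G$, we may assume that our point maps to the base point of $\B(E/xE)$. The fibre of $\B(E)\to\B(E/xE)$ over that point is
\[
(\g/\be)\otimes xE=(\g/\be)x\oplus(\g/\be)x\tau .
\]
The subgroup $\exp(\g\otimes x)$ of $G(D)$ acts by all translations along the first summand. The group $B$ acts linearly and has finitely many orbits in the second summand, as in case 2).
\end{proof}

\begin{cor}\label{cor:node}
Every nodal algebra is admissible for $\g$. For large $m$, the number of irreducible components of $\N\bigl(\kk[x,y]/(xy,x^m,y^m)\bigr)$ equals the order of the Weyl group. Inequality~\eqref{eq:pan} holds for all $e\in\N$.
\end{cor}

\begin{proof}
The first two assertions follow from Theorem~\ref{thm:flag} and case 1) above. For the third, take $A=\kk[x,y]/(x,y)^2$. The part of $\N(A)$ over $G{\cdot}e$ has dimension $\dim G{\cdot}e+2\bigl(\dim\g-\rk(d\pi)_e\bigr)$. This is at most $3(\dim\g-\rk\g)$, which is \eqref{eq:pan}.
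\end{proof}

\noindent{\bf Remark.} This proof of \eqref{eq:pan} uses neither the classification of simple Lie algebras nor that of nilpotent orbits.

\section{Forbidden quotients and the classification}\label{sec:class}

\noindent
To show that an algebra is not admissible, we look for large subsets of the fibres of $\pi_A$ inside transversal slices.

\begin{lem}\label{lem:slice}
Suppose $A$ is admissible for $\g$.
\begin{itemize}
\item[\sf(i)] Let $S=p+U$ be an affine subspace of $\g$ with $[\g,p]+U=\g$. Then the fibre of $\pi_A|_{S(A)}$ through $p$ has codimension $r\dim A$ in $S(A)$ at $p$.
\item[\sf(ii)] If $\el\subset\g$ is a Levi subalgebra, then $A$ is admissible for $[\el,\el]$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The action map $G\times S\to\g$ is smooth at $(1,p)$, hence so is $G(A)\times S(A)\to\g\otimes A$. Its composition with $\pi_A$ is therefore flat at $(1,p)$. This composition is $(g,\gamma)\mapsto\pi_A(\gamma)$.

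(ii) Apply (i) to $S=\el$ and a semisimple $p$ with centraliser $\el$. The polynomials $z\mapsto f_i(p+z)$ are adjoint invariants of $\el$. So $\pi_A$ is constant on the translate by $p$ of the null-cone of $\el\otimes A$. All components of this translate contain $p$, and thus have codimension at least $r\dim A$. Since $\rk\el=r$, the algebra $A$ is admissible for $\el$, and hence for $[\el,\el]$.
\end{proof}

Recall two facts about the Slodowy slice $S=e+\mathfrak z_\g(e_-)$ of an $\mathfrak{sl}_2$-triple $(e,e_0,e_-)$, see \cite[\S\S\,7, 8]{Sl}.

{\bf(I)} Let $\g$ be the sum of simple $\mathfrak{sl}_2$-modules of dimensions $2w_i-1$, with lowest weight vectors $z_i$. If the coordinate $a_i$ is given weight $w_i$, then $f_l(e+\sum a_iz_i)$ is weighted homogeneous of degree $\deg f_l$.

{\bf(II)} If $e$ is subregular, then $\dim S=r+2$, and the scheme $S\cap\N$ is a Kleinian surface $\{\Phi(u,v,w)=0\}\subset\kk^3$, with $e$ as the origin. In types $\GR Ar$ and $\GR Br$, one has $\Phi=uv-w^h$. In all other types, $\Phi=u^2+\Phi_1(v,w)$ with $\Phi_1\in(v,w)^3$.

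\begin{prop}\label{prop:bad}
Neither $\kk[x,y,z]/(x,y,z)^2$ nor any of the forbidden quotients listed for $\g$ in Theorem~\ref{thm:main} is admissible for $\g$.
\end{prop}

\begin{proof}
If $A$ is admissible, then Lemma~\ref{lem:slice}(i) and {\bf(II)} show that $\{\Phi=0\}\subset A^3$ has dimension $2\dim A$ at the origin. Hence any linear subspace of $A^3$ on which $\Phi$ vanishes has codimension at least $\dim A$. In each row of the following table, $\Phi$ vanishes when $u,v,w$ lie in the indicated ideals, and the codimension is too small.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|ccc|c}
$\g$&$A$&$\dim A$&$u$&$v$&$w$&codim\\ \hline
any&$\kk[x,y,z]/(x,y,z)^2$&4&$\m$&$\m$&$\m$&3\\
$\GR A1$&$\kk[x,y]/(x,y)^4$&10&$\m^2$&$\m^2$&$\m^2$&9\\
$\GR A2,\GR A3,\GR B2,\GR A4$&$\kk[x,y]/(x,y)^3$&6&$\m$&$\m^2$&$\m$&5\\
$\GR A2$&$T_6$&9&$(y,x^3)$&$(y,x^3)$&$(y,x^2)$&8\\
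$\GR A3,\GR B2,\GR A4$&$T_4$&6&$(y,x^2)$&$(y,x^2)$&$\m$&5\\
not $\GR Ar$ or $\GR Br$&$T_3$&5&$(y,x^2)$&$\m$&$\m$&4
\end{tabular}
\end{center}
\smallskip
Two cases are left.

\smallskip
1) \emph{$\g=\mathfrak{sl}_2$ and $A=\kk[x,y]/(y,x^2)^3$.} Grade $A$ by $\deg x=1$, $\deg y=2$. Then $\dim A=12$ and $A_{\ge6}=0$, while $A_{\ge2},A_{\ge3},A_{\ge4}$ have codimensions $2,4,6$. The matrices
\[
\begin{pmatrix}w&u\\-v&-w\end{pmatrix},\qquad u\in A_{\ge2},\quad w\in A_{\ge3},\quad v\in A_{\ge4},
\]
form a subspace of codimension $12$ in $\g\otimes A$ that lies in $\N(A)$. If $A$ were admissible, this subspace would be an irreducible component of $\N(A)$, and hence stable under the connected group $G$. But it is not stable under the Weyl reflection, which interchanges $u$ and $v$.

\smallskip
2) \emph{$A=T_3$, and $\g$ is of type $\GR Ar$ with $r\ge5$ or $\GR Br$ with $r\ge3$.} By Lemma~\ref{lem:slice}(ii), it is enough to treat $\mathfrak{sl}_6$ and $\mathfrak{so}_7$. Grade $A$ by $\deg x=2$, $\deg y=3$, and put $\ell(i)=\dim A/A_{\ge i}$. The basis $1,x,y,x^2,xy$ has degrees $0,2,3,4,5$, so
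\[
\bigl(\ell(1),\dots,\ell(6)\bigr)=(1,1,2,3,4,5).
\]
By {\bf(I)}, $\pi_A$ maps the affine subspace $e+\bigoplus_iz_i\otimes A_{\ge w_i}$ of $S(A)$ into $\bigoplus_lA_{\ge\deg f_l}$. Therefore the zero fibre of $\pi_A|_{S(A)}$ has codimension at most $\sum_i\ell(w_i)+\sum_l\bigl(\dim A-\ell(\deg f_l)\bigr)$ at $e$. By Lemma~\ref{lem:slice}(i), admissibility would imply that
\begin{equation}\label{eq:weights}
\sum_i\ell(w_i)\ge\sum_l\ell(\deg f_l).
\end{equation}
In $\mathfrak{sl}_6$, take $e$ with partition $(4,2)$. The weights $w_i$ are $1,2,2,2,2,3,3,3,4$ and the degrees are $2,3,4,5,6$, so \eqref{eq:weights} reads $14\ge15$. In $\mathfrak{so}_7$, take $e$ with partition $(3,3,1)$. The weights are $1,2,2,2,2,2,3$ and the degrees are $2,4,6$, so \eqref{eq:weights} reads $8\ge9$. Both are false.
\end{proof}

We now show that there are no further obstructions. The ideals $(x,y)^4$ and $(y,x^2)^3$ enter just as in the classical characterisation of simple curve singularities, cf.\ \cite{GK}.

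\begin{lem}\label{lem:curve}
Condition {\sf(c)} of Theorem~\ref{thm:main} implies condition {\sf(b)}.
\end{lem}

\begin{proof}
Write $A=\kk[[x,y]]/I$, and let $M=(x,y)$. The ideal $I$ contains a power of $M$. If $I\not\subset M^2$, then $y\in I$ in suitable coordinates, so $xy\in I$ and $A$ is nodal.

Suppose that $I\subset M^2$ and $I\not\subset M^3$. In suitable coordinates, an element of order $2$ is either $y^2+x^n$ or $y^2$. Adding a high power of $x$ if necessary, we find an element $F=y^2+x^n$ of $I$. Choose $F$ and the coordinates so that $n\ge2$ is minimal. Modulo $F$, any element of $I$ has the form $a+2by$ with $a,b\in x\kk[[x]]$. For $\lambda\in\kk$, the ideal $I$ contains
\[
F+\lambda(a+2by)=(y+\lambda b)^2+(x^n+\lambda a-\lambda^2b^2).
\]
For general $\lambda$, the last bracket has order $\min(n,\ord a,2\ord b)$. By the minimality of $n$, we have $\ord a\ge n$ and $2\ord b\ge n$. Thus $A$ maps onto $T_n$, and hence onto $T_i$ for $2\le i\le n$. Condition (c) now gives $n\le5$ if $h=3$, $n\le3$ if $h\in\{4,5\}$, and $n=2$ if $h\ge6$. As $h(\GR A{n-1})=n$, the curve $F=0$ satisfies (b).

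Finally, suppose that $I\subset M^3$. Then $A$ maps onto $\kk[x,y]/(x,y)^3$ and onto $T_3$, so (c) forces $h=2$. It also gives $I\not\subset M^4$ and $I\not\subset(y,x^2)^3$, for every choice of coordinates. We have to find a simple singularity in $I$, and for this we use Arnold's classification \cite[\S\,16]{AGV}.

If the cubic part of some $F\in I$ is nonzero and is not a cube, then either $F$ is of type $\mathbf D$ or $F=xy^2$ in suitable coordinates. In the second case, adding a high power of $x$ produces an element of $I$ of type $\mathbf D$. Otherwise the cubic parts of the elements of $I$ form a line, say $\kk y^3$. A vector space is not a union of two proper subspaces, so some $F\in I$ lies neither in $M^4$ nor in $(y,x^2)^3$. Then $F$ involves $y^3$ and at least one of the monomials $x^4$, $x^3y$, $x^5$. According to the first of these that occurs, $F$ is of type $\GR E6$, $\GR E7$, or $\GR E8$.
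\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (b)$\Rightarrow$(a) follows from Theorem~\ref{thm:flag} and Proposition~\ref{prop:finite}. The implication (a)$\Rightarrow$(c) follows from Lemma~\ref{lem:quot}(i) and Proposition~\ref{prop:bad}. The implication (c)$\Rightarrow$(b) is Lemma~\ref{lem:curve}.

The irreducibility of $\N_m$ is proved in \cite[Appendix]{M1}. If $A$ is not of the form $\kk[t]/(t^m)$, then it maps onto $A'=\kk[x,y]/(x,y)^2$. Let $W$ be the singular locus of $\N$. It has dimension $d-2$, and the tangent spaces of $\N$ at its points have dimension at least $d+1$. Hence
\[
\Delta_W(A)\ge\Delta_W(A')\ge(d-2)+2(d+1)-3d=0 .
\]
So the closed part of $\N(A)$ over $W$ has dimension at least $d\dim A$. Its complement is non-empty of dimension exactly $d\dim A$. Therefore $\N(A)$ is reducible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:multi}]
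Condition (c) excludes $s\ge3$. Let $A=\kk[x,y]/(y^p,x^q)$ with $2\le p\le q$. It is a quotient of the curve $y^p+x^q=0$.

If $p=2$, this curve has type $\GR A{q-1}$ and $A$ maps onto $T_q$. Hence $A$ is admissible exactly when $1/q+1/h>1/2$.

If $p\ge3$, the inequality $1/p+1/q+1/h>1$ means that $h=2$, $p=3$, and $q\le5$. The curve then has type $\GR D4$, $\GR E6$, or $\GR E8$, and (b) holds. In the other cases (c) fails. Indeed, the ideal $(y^p,x^q)$ always lies in $(x,y)^3$, which excludes $h\ge3$. It lies in $(x,y)^4$ if $p\ge4$, and in $(y,x^2)^3$ if $q\ge6$.
\end{proof}

\section{Extremely good modules and nodal algebras}\label{sec:good}

\noindent
Now let $V$ be an arbitrary extremely good module. The scheme $\N=\pi^{-1}(0)$ is a reduced complete intersection of dimension $d$, see the proof of \cite[Theorem 10.2]{P}. Put $A_m=\kk[x,y]/(xy,x^m,y^m)$. Every nodal algebra is a quotient of some $A_m$, so it suffices to consider these algebras.

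\begin{proof}[Proof of Theorem~\ref{thm:nodal}{\sf(i)}]
We have $\dim A_m=2m-1$ and $\N(A_m)=\N_m\times_\N\N_m$. For an orbit $\co\subset\N$, put $n_m(\co)=\dim\{\gamma\in\N_m\mid\bar\gamma\in\co\}$. By homogeneity, the part of $\N(A_m)$ over $\co$ has dimension $2n_m(\co)-\dim\co$. There are finitely many orbits, so $A_m$ is admissible if and only if
\begin{equation}\label{eq:half}
n_m(\co)\le dm-\tfrac12\codim_\N\co
\end{equation}
for all $\co$. This is automatic for the dense orbit. The orbits in the boundary of $\co$ have larger codimension, so the system of inequalities is unchanged if we count the jets over $\overline\co$ in place of those over $\co$. It remains to apply Theorem~\ref{thm:EM} with $Z=\overline\co$ and $q=0$.
\end{proof}

\begin{lem}\label{lem:origin}
If $r=1$ and $\dim V\ge2\deg f_1-1$, then \eqref{eq:half} holds for $\co=\{0\}$ and all $m$.
\end{lem}

\begin{proof}
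Put $a=\deg f_1$, and note that $\dim V=d+1$. The jets in $\N_m$ over $0$ are the $t\gamma$ with $\gamma\in V\otimes\kk[t]/(t^{m-1})$ and $t^af_1(\gamma)\equiv0\pmod{t^m}$. For $m>a$, they form a set of dimension
\[
\dim\N_{m-a}+(a-1)\dim V=dm-(\dim V-a).
\]
For $m\le a$, the dimension is $(m-1)\dim V\le dm-(\dim V-a)$. By assumption, $\dim V-a\ge d/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nodal}{\sf(ii)}]
The adjoint modules are covered by Corollary~\ref{cor:node}. We go through the rest of the list, denoting modules by their highest weights as in \cite{P}.

\smallskip
1) $(\GR A{n-1},2\varphi_1)$. Here $f_1$ is the determinant on the space $\mathrm{Sym}_n$ of symmetric matrices. We use induction on $n$, the case $n=1$ being trivial. Lemma~\ref{lem:origin} handles the zero orbit, because $n(n+1)/2\ge2n-1$. Every other orbit meets the open set $\{x_{11}\ne0\}$. Taking the Schur complement identifies $\N\cap\{x_{11}\ne0\}$ with the product of a smooth variety and the null-cone of $\mathrm{Sym}_{n-1}$. By induction, $\N(A_m)$ has dimension $d\dim A_m$ over this open set.

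\smallskip
2) $(\GR C3,\varphi_3)$. Under the Levi subgroup $GL_3$, the module decomposes as $\kk\oplus\mathrm{Sym}_3\oplus\mathrm{Sym}_3\oplus\kk$. In the standard coordinates $(\alpha,X,X',\beta)$, the invariant $f_1$ is Freudenthal's quartic, and
\[
f_1(\alpha,0,X',\beta)=\alpha^2\beta^2+4\alpha\det X'=\alpha^{-2}\bigl((\alpha^2\beta)^2+4\det(\alpha X')\bigr).
\]
The unipotent radical of a parabolic subgroup with this Levi factor is isomorphic to $\mathrm{Sym}_3$. Its element $C$ fixes $\alpha$ and sends $X$ to $X+\alpha C$. Hence $\N\cap\{\alpha\ne0\}$ is the product of a smooth variety and the hypersurface $u^2+4\det X''=0$ in $\kk\oplus\mathrm{Sym}_3$. By case 1) and Lemma~\ref{lem:quot}(ii), applied to the subspace $u=0$, the algebra $A_m$ is admissible for this polynomial. Every nonzero orbit meets $\{\alpha\ne0\}$, since the module is simple. Lemma~\ref{lem:origin} handles the zero orbit, because $14\ge7$.

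\smallskip
3) Each remaining module has a subspace on which its basic invariants restrict to those of a module already treated, so Lemma~\ref{lem:quot}(ii) applies.
\begin{itemize}
\item For $(\GR Bn,\varphi_1)$, $(\GR Dn,\varphi_1)$, $(\GR B3,\varphi_3)$, $(\GR B4,\varphi_4)$, and $(\GR G2,\varphi_1)$, the invariant is a quadratic form of rank $\ge3$. It restricts to the determinant on $\mathrm{Sym}_2$.
\item The Pfaffian of $(\GR A{2n-1},\varphi_2)$ restricts, up to sign, to the determinant on $\mathrm{Sym}_n$. The cubic of $(\GR E6,\varphi_1)$ restricts to the determinant on $\mathrm{Sym}_3$.
\item The invariants of $(\GR A5,\varphi_3)$, $(\GR B5,\varphi_5)$, $(\GR D6,\varphi_6)$, and $(\GR E7,\varphi_1)$ are the Freudenthal quartics of cubic Jordan algebras containing $\mathrm{Sym}_3$. They restrict to the quartic of case 2).
\item The modules $(\GR Cn,\varphi_2)$ and $(\GR F4,\varphi_1)$ consist of the traceless Hermitian matrices of size $n$ over the quaternions and of size $3$ over the octonions, respectively. The basic invariants are the coefficients of the characteristic polynomial in the sense of Jordan algebras. These Jordan algebras contain the full matrix algebras of size $n$ and $3$, and the invariants restrict to the basic invariants of $\mathfrak{sl}_n$ and $\mathfrak{sl}_3$. \qedhere
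\end{itemize}
\end{proof}

We close with two questions that remain open.

$1^o$. Does every extremely good module satisfy the inequality of Theorem~\ref{thm:nodal}(i)? If so, the nodal algebras are precisely those that are admissible for all extremely good modules.

$2^o$. The condition in Theorem~\ref{thm:main}(b) is symmetric in $h$ and $h(\Gamma)$, whereas our proof treats the Lie algebra and the curve quite differently. Is there a proof that explains this symmetry?

\begin{thebibliography}{AGV}

\bibitem[AGV]{AGV} V.\,I.~Arnold, S.\,M.~Gusein-Zade, and A.\,N.~Varchenko, \emph{Singularities of differentiable maps, Vol.~I}, Birkh\"auser, Boston, 1985.

\bibitem[DL]{DL} J.~Denef and F.~Loeser, Germs of arcs on singular algebraic varieties and motivic integration, \emph{Invent. Math.} {\bf135} (1999), 201--232.

\bibitem[EM]{EM} L.~Ein and M.~Musta\c t\u a, Inversion of adjunction for local complete intersection varieties, \emph{Amer. J. Math.} {\bf126} (2004), 1355--1365; arXiv:math/0301164.

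\bibitem[EMY]{EMY} L.~Ein, M.~Musta\c t\u a, and T.~Yasuda, Jet schemes, log discrepancies and inversion of adjunction, \emph{Invent. Math.} {\bf153} (2003), 519--535.

\bibitem[Ge]{Ge} F.~Geoffriau, Sur le centre de l'alg\`ebre enveloppante d'une alg\`ebre de Takiff, \emph{Ann. Math. Blaise Pascal} {\bf1} (1994), no.~2, 15--31.

\bibitem[GK]{GK} G.-M.~Greuel and H.~Kn\"orrer, Einfache Kurvensingularit\"aten und torsionsfreie Moduln, \emph{Math. Ann.} {\bf270} (1985), 417--425.

\bibitem[Ka]{Ka} V.\,V.~Kashin, Orbits of adjoint and coadjoint actions of Borel subgroups of semisimple algebraic groups (Russian), in: \emph{Problems in group theory and homological algebra}, Yaroslavl, 1990, 141--159.

\bibitem[Ko]{Ko} B.~Kostant, Lie group representations on polynomial rings, \emph{Amer. J. Math.} {\bf85} (1963), 327--404.

\bibitem[MS]{MS} T.~Macedo and A.~Savage, Invariant polynomials on truncated multicurrent algebras, \emph{J. Pure Appl. Algebra} {\bf223} (2019), 349--368.

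\bibitem[M1]{M1} M.~Musta\c t\u a, Jet schemes of locally complete intersection canonical singularities, with an appendix by D.~Eisenbud and E.~Frenkel, \emph{Invent. Math.} {\bf145} (2001), 397--424.

\bibitem[M2]{M2} M.~Musta\c t\u a, The dimension of jet schemes of singular varieties, in: \emph{Proceedings of the ICM (Seoul, 2014)}; arXiv:1404.7731.

\bibitem[P]{P} D.\,I.~Panyushev, Semi-direct products of Lie algebras and their invariants, \emph{Publ. Res. Inst. Math. Sci.} {\bf43} (2007), 1199--1257; arXiv:math/0506579.

\bibitem[PY]{PY} D.\,I.~Panyushev and O.\,S.~Yakimova, Takiff algebras with polynomial rings of symmetric invariants, \emph{Transform. Groups} {\bf25} (2020), 609--624; arXiv:1710.03180.

\bibitem[Py]{Py} V.\,S.~Pyasetskii, Linear Lie groups acting with finitely many orbits, \emph{Funct. Anal. Appl.} {\bf9} (1975), 351--353.

\bibitem[Sl]{Sl} P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. {\bf815}, Springer, Berlin, 1980.

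\end{thebibliography}
\end{document}
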